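\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The tree of plurisubharmonic singularities]{The tree of plurisubharmonic singularities\\ in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Plurisubharmonic singularities, Monge-Amp\`ere mass, valuative tree, unique factorization, Demailly approximation}


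\begin{abstract}
Valuations are known not to determine the residual Monge-Amp\`ere mass of a plurisubharmonic function. We show that in dimension two the structure theory of Zariski and of Favre and Jonsson holds nevertheless, once valuations are replaced by characters of the cone of plurisubharmonic singularities. These characters form a compact tree, strictly larger than the valuative tree. Singularities bounded below by log are classified by measures on it, and the mixed mass of two irreducible ones is read off from their branch point. We also locate the failure of Demailly's strong continuity on this tree, and answer two questions of Rashkovskii on flat weights.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be the cone of \emph{weights} at $0\in\CC^2$, that is, germs of plurisubharmonic (psh) functions which are locally bounded outside the origin. For $u,v\in W$ put
$$ e(u,v)=(dd^cu\wedge dd^cv)(\{0\}). $$
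Then $L_2(u)=e(u,u)$ is the residual Monge-Amp\`ere mass of $u$, and $\nu(u)=e(u,\log|z|)$ is its Lelong number. On the weights $\log|\mfa|$ attached to $\mfm$-primary ideals, $e$ is the mixed Samuel multiplicity.

For ideals these numbers are well understood. Zariski \cite{Z} proved that a complete ideal is uniquely a product of simple ones, which correspond to divisorial valuations. Favre and Jonsson \cite{FJ04}, \cite{FJ05} showed that the normalized valuations form a tree $\mathcal V$ and that each psh germ defines a measure on $\mathcal V$. These measures compute $e(u,v)$ when $e^u$ is H\"older continuous.

The reach of this theory is measured by \emph{Demailly's strong continuity}, the property that $L_2(u_m)\to L_2(u)$ for the Demailly approximants $u_m$ of $u$. It holds for tame weights \cite{BFJ} and for asymptotically analytic weights \cite{R13}. Kim and Rashkovskii \cite{KR}, using a theorem of Boucksom on asymptotic multiplicities, obtained it for all sup-analytic weights, including Green functions of graded systems of ideals. However, C.~Li \cite{Li} showed that it can fail, and L.~Li and Xia \cite{LX} found a weight with $\nu(u)=0<L_2(u)$. So $\mathcal V$ misses part of a general singularity. The question addressed here is whether there is still a tree once that part is included.

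Call two weights equivalent if they have the same Green function $G_u$ (see \S 2). A \emph{singularity} is an equivalence class $[u]$. This is exactly the relation detected by masses: $[u]=[v]$ if and only if $e(u,w)=e(v,w)$ for all $w\in W$. Sums and maxima pass to the quotient (Lemma~\ref{basic}). Let $W_L$ be the cone of weights \emph{bounded below by log}, i.e. such that $u\ge N\log|z|+O(1)$ for some $N$.

\begin{definition}\label{char}
A \textbf{\emph{character}} is a map $\chi:W_L\to[0,\infty)$ such that $\chi(u)$ depends only on $[u]$, $\chi(\log|z|)=1$, and
$$\chi(u+v)=\chi(u)+\chi(v),\qquad \chi(\max(u,v))=\min(\chi(u),\chi(v)).$$
We give the set $\cT$ of characters the pointwise order and the topology of pointwise convergence.
\end{definition}

Normalized generic Lelong numbers along exceptional divisors are characters, which we call \emph{divisorial}. Restriction to the weights $\log|\mfa|$ maps $\cT$ to $\mathcal V$. Our main result is the following.

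\begin{theorem}\label{tree}
\begin{enumerate}
\item $\cT$ is a compact tree with root $\nu$. That is, $\nu$ is its least element, every set $[\nu,\chi]=\{\chi':\chi'\le\chi\}$ is totally ordered and connected, and any two characters have an infimum $\chi\curlywedge\chi'$.
\item For each $u\in W$ there is a unique positive Radon measure $\rho_u$ on $\cT$ with
$$ e(u,v)=\int_{\cT}\chi(v)\,d\rho_u(\chi)\qquad(v\in W_L).$$
The map $[u]\mapsto\rho_u$ is an additive bijection from the singularities of weights in $W_L$ onto the positive Radon measures $\rho$ which satisfy, for some $N$, the Izumi inequality $\int\chi(v)\,d\rho\le N\nu(v)$ for all $v\in W_L$.
\end{enumerate}
\end{theorem}

No continuity, symmetry or approximability is assumed of the weights. Zariski's theorem also extends. If $p=q+r$ for singularities $p,q,r$, we call $q$ a \emph{factor} of $p$. We call $p\ne0$ \emph{irreducible} if all its factors are multiples of $p$.

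\begin{theorem}\label{zariski}
Any two singularities have a greatest common factor and a least common multiple. If $\sum_ip_i=\sum_jq_j$ are finite sums, there are singularities $r_{ij}$ with $p_i=\sum_jr_{ij}$ and $q_j=\sum_ir_{ij}$. In particular, a factorization into pairwise non-proportional irreducible singularities is unique when it exists. A singularity $[u]\neq0$ is irreducible if and only if $e(u,\max(v,w))=\min(e(u,v),e(u,w))$ for all $v,w\in W$.
\end{theorem}

Define the \emph{skewness} of a character by $\alpha(\chi)=\sup\{\chi(v):v\in W_L,\ \nu(v)\le1\}$.

\begin{theorem}\label{irred}
The irreducible singularities of Lelong number one correspond bijectively to the characters of finite skewness, by $e(u_\chi,\cdot)=\chi$. For such $\chi$, the skewness is an increasing bijection from $[\nu,\chi]$ onto the real interval $[1,\alpha(\chi)]$. For two such characters,
$$ e(u_\chi,u_{\chi'})=\alpha(\chi\curlywedge\chi'). $$
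\end{theorem}

Thus these singularities form an $\RR$-tree. They satisfy the ultrametric inequality $e(u,v)\ge\min(e(u,w),e(v,w))$, which for plane branches is due to P\l oski \cite{P}.

Let $\cT_{\rm alg}$ be the closure of the divisorial characters. It governs the question studied in \cite{KR}.

\begin{theorem}\label{strong}
Every singularity is uniquely a sum $[u]=p_{\rm alg}+p_{\rm tr}+p_0$ with the following properties:
\begin{itemize}
\item $\nu(p_0)=0$, while $p_{\rm alg}$ and $p_{\rm tr}$ have no nonzero factor of Lelong number zero;
\item the measure of $p_{\rm alg}$ is carried by $\cT_{\rm alg}$, and that of $p_{\rm tr}$ by $\cT\setminus\cT_{\rm alg}$.
\end{itemize}
Demailly's strong continuity holds for $u$ if and only if $p_{\rm tr}=p_0=0$.
\end{theorem}

New branches occur already at finite skewness. A maximal weight $u$ is \emph{flat} if $e(v,u)=L_2(u)\,\sigma(v,u)$ for every psh germ $v$, where $\sigma(v,u)=\liminf_{z\to0}v/u$ is the relative type. Flat weights of positive mass are irreducible by Theorem~\ref{zariski}. Rashkovskii \cite{R10} asked whether flat weights are tame, and whether they are bounded below by log. Both answers are negative.

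\begin{theorem}\label{flat}
There is a flat weight $u\in W_L$ with $L_2(u)=2$ which is valuatively equivalent to $\log|z|$. It is not tame, and its character differs from $\nu$ although the two agree on all ideals. There is also a flat weight with $L_2(u)=1$ and $\nu(u)=0$. It is not bounded below by log.
\end{theorem}

The closest recent work is that of Pham Hoang Hiep \cite{H}. In every dimension $n\ge2$ he represents monotone additive functionals on the local Cegrell class by mixed masses \cite[Thm.~D]{H}, and splits off the part with zero Lelong number \cite[Thm.~C]{H}. Proposition~\ref{rep} and Lemma~\ref{split} below are versions of these two results for weights in $\CC^2$. Theorem~\ref{tree}(2) and Theorem~\ref{zariski} follow from the first by the theory of vector lattices. We give direct proofs, since we need the solutions to be weights.

The principal new point is the tree structure. It comes from a maximum principle for pairs of singularities (Theorem~\ref{two}), proved by potential theory on the lines $x=\text{const}$ and without any approximation by ideals. The tree does not see the summand $p_0$. Theorem~\ref{zariski} applies to that summand, but we do not know whether the irreducible singularities of Lelong number zero are also arranged in trees.

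Section 2 makes the singularities into a cone in a vector lattice. Section 3 constructs envelopes and proves Theorem~\ref{zariski}. Section 4 introduces the measures $\rho_u$ and proves the maximum principle. Section 5 derives the tree structure. Sections 6 and 7 prove Theorems~\ref{strong} and~\ref{flat}.

\section{Plurisubharmonic singularities}

We use the following \textbf{conventions}.

\begin{itemize}
\item We write $z=(x,y)$ and $|z|=\max(|x|,|y|)$, and $D=\{|z|<1\}$. The operator $d^c$ is normalized by $dd^c\log|x|=\delta_0$ on $\CC$.

\item $\cG$ is the cone of negative psh functions on $D$ which are locally bounded outside $0$ and are $\ge A\log|z|$ near $\partial D$ for some $A$. It is stable under maxima and lies in Cegrell's class $\mathcal F(D)$. If $u\in W$ and $C$ is large, $u-C$ is the germ of an element of $\cG$, obtained by gluing with $A\log|z|$ across a shell.

\item For $a,b,c\in\cG$ we put $M(a,b)=\int_Ddd^ca\wedge dd^cb$. When at least one of $a,b,c$ is bounded, we put $I(a,b,c)=\int_D-a\,dd^cb\wedge dd^cc$.

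\item The Green function $G_u$ of a weight $u$ is the regularized supremum of the negative psh functions on $D$ which are $\le u+O(1)$ near $0$.
\end{itemize}

\subsection{Masses and Green functions}

Besides the basic theory of Bedford and Taylor \cite{BT82}, \cite{BT87}, \cite{Kl}, we need four facts.

\smallskip
\noindent\textbf{(F1)} \cite[Thms.~3.2, 5.5]{C} The form $I$ is finite and symmetric, hence decreasing in each variable. For bounded $h\in\cG$ one has $I(h,a,b)^2\le I(h,a,a)I(h,b,b)$, so $I(h,\cdot,\cdot)$ is positive semidefinite on $\cG-\cG$. Taking $h=\max(s\log|z|,-1)$ with $s\to\infty$ or $s\to0$ shows that $M$ and $e$ are positive semidefinite too. It also shows that $e(u,w)\ge e(v,w)$ when $u\le v+O(1)$.

\smallskip
\noindent\textbf{(F2)} \cite{BT82}, \cite[III.4]{D} Mixed Monge-Amp\`ere measures are weakly continuous along monotone sequences in $\cG$ which have a minorant in $\cG$. Increasing limits are to be regularized.

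\smallskip
\noindent\textbf{(F3)} \cite{Bl} If $m=\max(a,b)$ with $a,b$ psh and locally bounded, then $dd^c(m-a)\wedge dd^c(m-b)=0$. By truncation this holds for weights as well.

\smallskip
\noindent\textbf{(F4)} \cite[Prop.~5.6]{R06}, \cite[Lem.~2.1]{R13} One has $G_u\in\cG$, $u\le G_u+O(1)$ and $(dd^cG_u)^2=L_2(u)\delta_0$. If $G_u\le G_v$ and $L_2(u)=L_2(v)$, then $G_u=G_v$.

\subsection{The vector lattice of singularities}

Let $V_0$ be the space of germs of functions $v-u$, with $u,v\in W$, on punctured neighborhoods of $0$. It carries the positive semidefinite bilinear form determined by $\ip{-u}{-v}=e(u,v)$. It is a vector lattice, because $f=v-u$ has $f^+=\max(u,v)-u$ and $f^-=\max(u,v)-v$.

By (F3), $\ip{f^+}{f^-}=0$, so $f$ and $|f|$ have the same seminorm. By (F1), $\ip f{-w}\ge0$ if $f\ge0$ and $w\in W$. Suppose $f$ is a null vector and $|h|\le|f|$. Then $0\le\ip{|h|}{-w}\le\ip{|f|}{-w}=0$ for all $w\in W$, so $h$ is null. Hence the quotient $V$ of $V_0$ by its null vectors is a vector lattice with an inner product.

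From now on $[u]$ is the class of $-u$ in $V$; part (5) of the next lemma shows that this agrees with the Introduction. Put $\cS=\{[u]:u\in W\}$ and $g=[\log|z|]$. Then $V=\cS-\cS$, the elements of $\cS$ are positive, and \emph{larger means more singular}. Moreover
$$[\max(u,v)]=[u]\wedge[v],\qquad \|[u]\|^2=L_2(u),\qquad \nu(u)=\ip{[u]}g.$$

\begin{lemma}\label{basic}
Let $f,h\in V$ and $p,q\in\cS$.
\begin{enumerate}
\item If $f\ge0$, then $\ip fp\ge0$.
\item If $|f|\wedge|h|=0$, then $\ip fh=0$.
\item If $p\le q$, then $\|q-p\|^2\le\|q\|^2-\|p\|^2$.
\item $\|(p-q)^+\|^2\le\ip{(p-q)^+}p$.
\item $[u]\ge[v]$ if and only if $G_u\le G_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have already seen (1). For (2) we may assume $f,h\ge0$, and then $f=(f-h)^+$ and $h=(f-h)^-$. Part (3) follows from $\ip{q-p}p\ge0$. For (4), note that $\|(p-q)^+\|^2=\ip{(p-q)^+}{p-q}$ by (2), and use (1).

By (3) and (F4), $[u]=[G_u]$. This gives one implication in (5). If $[u]\ge[v]$, then $m=\max(u,v)$ has $[m]=[v]$. So $G_m=G_v$ by (F4), and $G_u\le G_m$.
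\end{proof}

\section{Envelopes and unique factorization}

\subsection{Envelopes}

The following is a residual analogue of the familiar orthogonality property of psh envelopes.

\begin{proposition}\label{env}
For each $f\in V$ there is $Pf\in\cS$ with $Pf\ge f$ and $\ip{Pf-f}{Pf}=0$.
\end{proposition}

\begin{proof}
Write $f=[u]-[v]$ with $u=G_u$ and $v=G_v$. For $t>0$ consider the Borel set
$$K_t=\{z\in D\setminus\{0\}:u\le v-t\}\subset\{u\le-t\}\Subset D.$$
Let $\vp_t$ be the regularized supremum of the negative psh functions which are $\le-t$ on $K_t$. Then $\vp_t\ge\max(u,-t)$, and $\vp_t=-t$ on $K_t$ outside a pluripolar set. The measure $(dd^c\vp_t)^2$ is supported in $\overline{K_t}$.

\smallskip
\emph{Step 1: $\vp_t+v\le w:=\max(u,v-t)$.} Let $\gamma=\log|z|+|x|^2+|y|^2-2$ and, for $\ep>0$, let $U=\{w<\vp_t+v+\ep\gamma\}$. Since $\vp_t+v\le w+t$, the set $U$ avoids a neighborhood of $0$. Also $w\to0$ at $\partial D$. The comparison principle therefore gives
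$$\ep^2\int_U(dd^c\gamma)^2\le\int_U(dd^cw)^2.$$
The set $U\cap K_t$ is pluripolar. On $\{u>v-t\}\setminus\{0\}$ we have $(dd^cw)^2=(dd^cu)^2=0$, by plurifine locality. So $U$ has Lebesgue measure zero, and we let $\ep\to0$.

\smallskip
\emph{Step 2: the envelope.} If $s<t$, Step 1 gives $\vp_t\le-s$ on $K_s$, so $\vp_t\le\vp_s$. Thus $\vp_t$ decreases to some $\vp\in\cG$ with $\vp+v\le u$, and $[\vp]\ge f$. The sets $\overline{K_t}$ are eventually contained in any neighborhood of $0$. Hence $(dd^c\vp)^2=\tau\delta_0$, where $\tau=\lim M(\vp_t,\vp_t)$. By Lemma~\ref{basic}(1), it remains to prove
\begin{equation}\label{orth}
e(u,\vp)\ge e(v,\vp)+\tau .
\end{equation}
We may assume $\tau>0$, since otherwise $[\vp]=0$.

\smallskip
\emph{Step 3: orthogonality.} Put $\psi=\max(\vp,-t)\le\vp_t$. By (F3), $(dd^c\psi)^2=dd^c\psi\wedge dd^c\vp$. So for $a\in\cG$, as $t\to\infty$,
\begin{equation}\label{LJ}
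t^{-1}I(a,\psi,\psi)=\int_D\min(-\vp/t,1)\,dd^ca\wedge dd^c\vp\longrightarrow\kappa\,e(a,\vp),
\end{equation}
where $\kappa=1$ if $\vp(0)=-\infty$ and $\kappa=0$ otherwise. Likewise $I(\psi,\psi,\psi)\le I(\vp,\psi,\psi)\le t\tau$.

By capacitability of Borel sets, we can choose a compact $L\subset K_t$ with the following property: if $\eta$ is $t$ times the regularized relative extremal function of $L$, then $M(\eta,\eta)\ge M(\vp_t,\vp_t)-1/t$. We have $\psi\le\eta$ and $I(\eta,\eta,\eta)=tM(\eta,\eta)\ge t\tau-o(t)$. Since $(dd^c\eta)^2$ is supported on $L$, where $u\le v-t$,
\begin{equation}\label{contact}
I(u,\psi,\psi)\ge I(u,\eta,\eta)\ge I(v,\eta,\eta)+t\tau-o(t).
\end{equation}
The form $B=I(\psi+\eta,\cdot,\cdot)$ is positive semidefinite, and $B(v,v)=O(t)$. By monotonicity,
\begin{align*}
B(\psi-\eta,\psi-\eta)&=I(\psi,\psi,\psi)-I(\psi,\psi,\eta)-I(\psi,\eta,\eta)+I(\eta,\eta,\eta)\\
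&\le I(\psi,\psi,\psi)-I(\eta,\eta,\eta)\le o(t).
\end{align*}
By Cauchy--Schwarz, $I(v,\psi,\psi)-I(v,\eta,\eta)=B(v,\psi-\eta)=o(t)$. Now \eqref{LJ} and \eqref{contact} give $\kappa e(u,\vp)\ge\kappa e(v,\vp)+\tau$. So $\kappa=1$ and \eqref{orth} holds.
\end{proof}

\begin{corollary}\label{dual}
Let $f\in V$.
\begin{enumerate}
\item If $\ip fh\ge0$ for all $h\ge0$, then $f\in\cS$.
\item If $\ip fp\ge0$ for all $p\in\cS$, then $f\ge0$. Hence inequalities pass to norm limits, and $V$ is Archimedean.
\item $Pf$ is the least element of $\cS$ above $f$, and $\|Pf\|\le\|f\|$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), $\|Pf-f\|^2=-\ip{Pf-f}f\le0$. In (2), $\|P(-f)\|^2=-\ip f{P(-f)}\le0$, so $-f\le0$. For (3), let $q\in\cS$ and $q\ge f$. Then $(Pf-q)^+\le Pf-f$, so $(Pf-q)^+=0$ by Lemma~\ref{basic}(1),(4). Finally $\|Pf\|^2=\ip f{Pf}$.
\end{proof}

\subsection{Positive functionals}

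Put $\cS_L=\{p\in\cS:p\le Ng\text{ for some }N\}$. By Lemma~\ref{basic}(5) this is the set of singularities of weights in $W_L$. The space $V_L=\cS_L-\cS_L$ is a sublattice of $V$, and $P(V_L)\subset\cS_L$ by Corollary~\ref{dual}(3).

\begin{lemma}\label{complete}
For $p\in\cS$, the set $\cS_p=\{q\in\cS:q\le p\}$ is complete in norm, and its monotone sequences converge.
\end{lemma}

\begin{proof}
For a monotone sequence, apply (F2) to the Green functions and use Lemma~\ref{basic}(3).

Now let $q_j\in\cS_p$ with $\|q_{j+1}-q_j\|\le2^{-j}$. By Corollary~\ref{dual}(3), $s_{jk}=P(q_j\vee\dots\vee q_k)$ lies in $\cS_p$, increases with $k$ and decreases with $j$. Moreover
$$q_j\le s_{jk}\le q_j+\sum_{j\le i<k}P(q_{i+1}-q_i).$$
So $s_j=\lim_ks_{jk}$ satisfies $q_j\le s_j$ and $\|s_j\|\le\|q_j\|+2^{1-j}$. By Lemma~\ref{basic}(3), $\|s_j-q_j\|\to0$. Since $s_j$ decreases, $q_j$ converges in $\cS_p$.
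\end{proof}

\begin{proposition}[cf. {\cite[Thm.~D]{H}}]\label{rep}
Let $p\in\cS$, and let $\ell$ be a positive linear functional on $V$ with $\ell(q)\le\ip pq$ for all $q\in\cS$. Then $\ell=\ip\xi\cdot$ for a unique $\xi\in\cS_p$. The same holds with $V_L,\cS_L$ in place of $V,\cS$.
\end{proposition}

\begin{proof}
The proof is the same in both cases. Since $\ell(f)\le\ell(Pf)\le\|p\|\|f\|$, the functional is represented by a vector $\xi$ of the completion. Take $f_j\to\xi$ and put $q_j=Pf_j$. As $\ell(q_j-f_j)\ge0$,
$$\|q_j-f_j\|^2=-\ip{q_j-f_j}{f_j}\le\ip{q_j-f_j}{\xi-f_j}.$$
So $q_j\to\xi$. Next, $r_j=P(q_j-p)$ satisfies $\|r_j\|^2=\ip{r_j}{q_j-p}\le\ip{r_j}{q_j-\xi}$, so $r_j\to0$. By Lemma~\ref{basic}(4), $\|(q_j-p)^+\|^2\le\ip{r_j}{q_j}\to0$. Hence $q_j\wedge p\to\xi$, and Lemma~\ref{complete} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{zariski}]
Let $\mathcal C$ be the cone of positive functionals on $V$. By the Riesz--Kantorovich theorem it is the positive cone of a vector lattice. So it has infima, suprema and the refinement property. Its extreme rays are spanned by the lattice homomorphisms $V\to\RR$; see \cite[II.1, II.4]{S}.

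The map $p\mapsto\ip p\cdot$ embeds $\cS$ as a subcone of $\mathcal C$. By Proposition~\ref{rep}, if $\ell_1,\ell_2\in\mathcal C$ and $\ell_1+\ell_2\in\cS$, then $\ell_1,\ell_2\in\cS$. So all these properties pass to $\cS$.
\end{proof}

\section{Characters and a maximum principle}

\subsection{Measures on the space of characters}

The characters of Definition~\ref{char} extend linearly to $V_L$. They are precisely the lattice homomorphisms $\chi:V_L\to\RR$ with $\chi(g)=1$. The vector lattice $V_L$ is Archimedean and has $g$ as a strong unit. By the Kakutani--Yosida theorem \cite[II.7]{S}, $\cT$ is compact and $V_L$ embeds as a uniformly dense sublattice of $C(\cT)$, with $g=1$.

We therefore regard $p\in\cS_L$ as a continuous increasing function on $\cT$. Since $u\le\nu(u)\log|z|+O(1)$, we have $p\ge\nu(p)$. So $\nu$ is the least character. If $0\ne p\le N$, then $\nu(p)\ge\|p\|^2/N>0$.

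\begin{proof}[Proof of Theorem~\ref{tree}(2)]
For $p\in\cS$, the positive functional $\ip p\cdot$ on $V_L$ is given by a unique Radon measure $\rho_p$, of mass $\nu(p)$. It determines $p$ when $p\in\cS_L$, and it satisfies the Izumi inequality when $p\le Ng$. The converse is Proposition~\ref{rep}, with the majorant $Ng$.
\end{proof}

Note that $\rho_g=\delta_\nu$.

\begin{lemma}\label{pot}
Let $p,q\in\cS_L$.
\begin{enumerate}
\item If $p=q$ on an open set $O$, then $\rho_p=\rho_q$ on $O$.
\item If $p\le q$ on $\supp\rho_p$, then $p\le q$ on $\cT$.
\item For every neighborhood $O$ of a character $\chi$, there is $r\in\cS_L$ with $\supp\rho_r\subset O$ and $r\le1=r(\chi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $h\in V_L$ vanishes outside $O$, then $\ip h{p-q}=0$ by Lemma~\ref{basic}(2). Every nonnegative function in $C_c(O)$ is a uniform limit of such $h$, of the form $(h'-\ep)^+$.

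(2) This follows from Lemma~\ref{basic}(4).

(3) Choose $f\in V_L$ with $0\le f\le1=f(\chi)$ and $f=0$ outside $O$. Then $r=Pf$ satisfies $f\le r\le1$. By Proposition~\ref{env}, $r=f$ on $\supp\rho_r$. As $r\ge\nu(r)>0$, this support lies in $O$.
\end{proof}

\subsection{Slices}

Let $b\in\cG$ and $0<|x|<1$. The function $-b(x,\cdot)$ is the Green potential, in the unit disc, of a measure $\mu^b_x$. If $b\ge N\log|z|$, then $\mu_x^b$ has mass at most $N$, by Jensen's formula. For $R>0$ put $l_R=\max(\log|x|,-R)$. The measure $m_R^b=dd^cb\wedge dd^cl_R$ is the average of $\delta_x\otimes\mu_x^b$ over the circle $|x|=e^{-R}$.

The next lemma is an analytic form of Zeuthen's rule for intersection numbers.

\begin{lemma}\label{slice}
For $a,b\in\cG$ we have $\displaystyle e(a,b)=\lim_{R\to\infty}\frac1R\int-a\,dm^b_R$.
\end{lemma}

\begin{proof}
Fix $R$. The bounded functions $h_j=\max(l_R,j\log|y|)\in\cG$ decrease to $l_R$, and $M(h_j,h_j)=j$. On $\{|y|<e^{-R/j}\}$ we have $h_j=l_R$. On the complement, $-a=O(1/j)$, while $M(b,h_j)=O(\sqrt j)$ by (F1). Letting $j\to\infty$ in $I(a,b,h_j)=I(h_j,a,b)$, we obtain
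$$\int-a\,dm_R^b=\int_D\min(-\log|x|,R)\,dd^ca\wedge dd^cb.$$
Divide by $R$ and let $R\to\infty$. The limit is the mass of $dd^ca\wedge dd^cb$ on $\{x=0\}$. This equals $e(a,b)$, because $a$ and $b$ are locally bounded outside $0$.
\end{proof}

\subsection{A maximum principle for two singularities}

\begin{theorem}\label{two}
Let $p,q\in\cS_L$ and $a,b>0$. Suppose that $p\le a$ on $\supp\rho_q$ and $q\le b$ on $\supp\rho_p$. Then at every point of $\cT$, either $p\le a$ or $q\le b$.
\end{theorem}

\begin{proof}
After rescaling $p$ and $q$, we may assume $a=b=1$. Let $u,v$ be the Green functions of $p,q$, and put $w=\max(u,v)$. Choose $N\ge1$ with $u,v\ge N\log|z|$. We must show that $[w]\le g$.

Fix $\ep>0$ and a point $x$ with $|x|=e^{-R}$. Let $d$ be the pseudohyperbolic distance on the unit disc, and write $U^\mu(y)=-\int\log d(y,\zeta)\,d\mu(\zeta)$. Define
$$\mu_1=\mu^u_x\big|_{\{v(x,\cdot)\ge-(1+\ep)R\}},\qquad \mu_2=\mu^v_x\big|_{\{u(x,\cdot)\ge-(1+\ep)R\}}.$$
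Both sets are closed in the disc. We claim that everywhere in the disc
\begin{equation}\label{uga}
\min(U^{\mu_1},U^{\mu_2})\le(1+\ep)R+N\log2 .
\end{equation}
We adapt the nearest point argument of Ugaheri's maximum principle \cite{U}. There is nothing to prove if $\mu_1+\mu_2=0$. Otherwise, given $y$, let $y'$ be a point of $\supp(\mu_1+\mu_2)$ nearest to $y$. By symmetry, suppose $y'\in\supp\mu_1$. Every $\zeta\in\supp\mu_2$ satisfies $d(y',\zeta)\le2d(y,\zeta)$. Hence
$$U^{\mu_2}(y)\le U^{\mu_2}(y')+N\log2\le-v(x,y')+N\log2,$$
which proves \eqref{uga}.

Let $\lambda_x=\mu_x^u+\mu_x^v-\mu_1-\mu_2$, and let $|\lambda_x|$ be its mass. By \eqref{uga},
$$(-w(x,\cdot)-R)^+\le\ep R+N\log2+U^{\lambda_x}.$$
Integrate against $\mu^w_x$. Since $\int U^{\lambda_x}d\mu_x^w=\int-w\,d\lambda_x\le NR|\lambda_x|$, we get
\begin{equation}\label{oneslice}
\frac1R\int(-w-R)^+d\mu^w_x\le N\ep+\frac{N^2\log2}R+N|\lambda_x| .
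\end{equation}
On these slices $\log|z|\ge-R$. So the average of $|\lambda_x|$ over $|x|=e^{-R}$ is at most
$$\frac1{\ep R}\int(\log|z|-v)^+dm^u_R+\frac1{\ep R}\int(\log|z|-u)^+dm^v_R.$$
The integrands are differences of elements of $\cG$. By Lemma~\ref{slice}, this bound tends to $\ep^{-1}\big(\ip{(q-1)^+}p+\ip{(p-1)^+}q\big)$, which is zero by hypothesis. Average \eqref{oneslice}, let $R\to\infty$, and then let $\ep\to0$. We obtain
$$\lim_{R\to\infty}\frac1R\int(-w-R)^+dm^w_R=0.$$

Put $g_1=\max(\log|x|,N\log|y|)$. Since $w\ge N\log|y|$, we have $(-w-R)^+=(g_1-w)^+$ on $\{|x|=e^{-R}\}$. Lemma~\ref{slice} now gives $\ip{([w]-[g_1])^+}{[w]}=0$. So $[w]\le[g_1]$ by Lemma~\ref{basic}(4). Exchanging $x$ and $y$ gives $[w]\le[g_2]$ for $g_2=\max(N\log|x|,\log|y|)$. Finally $[g_1]\wedge[g_2]=g$.
\end{proof}

\section{The tree of characters}

\subsection{The order structure}

We first show that truncation moves mass towards the root.

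\begin{lemma}\label{trunc}
Let $p,s\in\cS_L$, $b>\nu(p)$ and $c>0$. If $s\le c$ on $\supp\rho_p$, then $s\le c$ on $\supp\rho_{p\wedge b}$.
\end{lemma}

\begin{proof}
On the open set $\{p>b\}$, which does not contain $\nu$, the function $p\wedge b$ is constant. By Lemma~\ref{pot}(1), $p\le b$ on $\supp\rho_{p\wedge b}$.

Suppose that $\rho_{p\wedge b}$ charges $\{s\ge c'\}$ for some $c'>c$. By Theorem~\ref{tree}(2), its restriction to this set is $\rho_q$ for some nonzero $q\in\cS_L$. Rescale $q$ so that its maximum on $\supp\rho_q$ is $c'$, and let $\chi\in\supp\rho_q$ be a point where this is attained.

By Lemma~\ref{pot}(2), $q\le s$. Thus $q\le c$ on $\supp\rho_p$, and $p\le b$ on $\supp\rho_q$. By Theorem~\ref{two}, $p\le b$ on the neighborhood $O=\{q>c\}$ of $\chi$. So $\rho_{p\wedge b}=\rho_p=0$ on $O$. This contradicts $\chi\in\supp\rho_{p\wedge b}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tree}(1)]
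\emph{The set $[\nu,\chi]$ is totally ordered.} Suppose $\chi_1,\chi_2\le\chi$ are not comparable. After rescaling, there are $s_1,s_2\in\cS_L$ and $0<\theta<1$ such that
$$\chi_1\in O_1=\{s_1>1,\ s_2<\theta\},\qquad\chi_2\in O_2=\{s_2>1,\ s_1<\theta\}.$$
By Lemma~\ref{pot}(3), choose $p_i\le1=p_i(\chi_i)$ with $\supp\rho_{p_i}\subset O_i$. By Lemma~\ref{pot}(2), $p_i\le s_i$. So $p_1\le\theta$ on $\supp\rho_{p_2}$ and $p_2\le\theta$ on $\supp\rho_{p_1}$. Theorem~\ref{two} gives $p_1\wedge p_2\le\theta$. But $p_i(\chi)\ge p_i(\chi_i)=1$ for both $i$, a contradiction.

\smallskip
\emph{Infima exist.} The set $[\nu,\chi]\cap[\nu,\chi']$ is nonempty, compact and totally ordered. It therefore has a greatest element.

\smallskip
\emph{The set $[\nu,\chi]$ is connected.} We claim that if $s\in\cS_L$ and $s(\nu)<c<s(\chi)$, then $s$ takes the value $c$ on $[\nu,\chi]$. This puts a third point between any two points of the compact chain $[\nu,\chi]$, and so implies that it is connected.

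Suppose the claim fails. By compactness, there are $s_1,\dots,s_k\in\cS_L$ and $\ep>0$ such that the closed set
$$K=\{s_i\le s_i(\chi)+\ep\text{ for all }i\}$$
misses $\{s=c\}$. Write $K=K_-\cup K_+$, where $s>c$ on $K_+$, and $s<bc$ on $K_-$ for some $0<b<1$. Then $\nu\in K_-$, and $K_+$ is a neighborhood of $\chi$.

Let $\mathcal P$ be the set of nonzero $p\in\cS_L$ with $p\le1$ and $\supp\rho_p\subset K_+$. It is nonempty by Lemma~\ref{pot}(3). If $p\in\mathcal P$, then $p\le s/c$ by Lemma~\ref{pot}(2). So $p<b$ on $K_-$, and in particular $\nu(p)<b$. By Lemma~\ref{trunc}, $\supp\rho_{p\wedge b}\subset K$. By Lemma~\ref{pot}(1), $\rho_{p\wedge b}=\rho_p$ on the neighborhood $\{p<b\}$ of $K_-$, so this support lies in $K_+$.

Hence $(p\wedge b)/b$ belongs to $\mathcal P$, and its Lelong number is $\nu(p)/b$. Since $\nu(p)>0$, iteration yields elements of $\mathcal P$ with arbitrarily large Lelong number. This is impossible.
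\end{proof}

\subsection{Irreducible singularities}

\begin{proof}[Proof of Theorem~\ref{irred}]
If $\alpha(\chi)<\infty$, then $\delta_\chi$ satisfies the Izumi inequality. So $\delta_\chi=\rho_{p_\chi}$ for a unique $p_\chi\in\cS_L$. The factors of $p_\chi$ lie in $\cS_L$ and their measures are multiples of $\delta_\chi$. Thus $p_\chi$ is irreducible.

Conversely, let $p\in\cS$ be irreducible with $\nu(p)=1$, and put $a=\|p\|^2$. By Theorem~\ref{zariski}, $\ip p\cdot$ is a lattice homomorphism on $V$. Hence $\ip p{(p-ag)^+}=0$, and $p\le ag$ by Lemma~\ref{basic}(4). The restriction $\chi$ of $\ip p\cdot$ to $V_L$ satisfies $\chi(q)\le a\nu(q)$ on $\cS_L$, with equality at $q=p$. So $p=p_\chi$, and
\begin{equation}\label{skew}
\max_{\cT}p_\chi=p_\chi(\chi)=\|p_\chi\|^2=\alpha(\chi).
\end{equation}

Let $\chi'\le\chi$ and $b=\alpha(\chi')\le\alpha(\chi)$. By \eqref{skew}, $b=p_{\chi'}(\chi')\le p_{\chi'}(\chi)\le b$. So $p_\chi(\chi')=\ip{p_\chi}{p_{\chi'}}=b$. Also $\|p_\chi\wedge b\|^2\le b\,\nu(p_\chi)=b$. Therefore
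$$\|p_{\chi'}-p_\chi\wedge b\|^2\le b-2b+b=0.$$
Thus $\alpha$ is injective on $[\nu,\chi]$, where it agrees with the continuous increasing function $p_\chi$. By connectedness, its image is $[1,\alpha(\chi)]$.

Finally let $\chi,\chi'$ have finite skewness, and put $b=\ip{p_\chi}{p_{\chi'}}$. Then $1\le b\le\min(\alpha(\chi),\alpha(\chi'))$. By the preceding paragraph, $r=p_\chi\wedge b$ and $r'=p_{\chi'}\wedge b$ represent characters of skewness $b$ below $\chi$ and $\chi'$ respectively. We have $\ip r{p_{\chi'}}=\min(p_\chi(\chi'),b)=b$, and hence $\ip r{r'}=\min(\ip r{p_{\chi'}},b)=b$. So $r=r'$ and $\alpha(\chi\curlywedge\chi')\ge b$. The reverse inequality holds because $p_{\chi\curlywedge\chi'}$ lies below both $p_\chi$ and $p_{\chi'}$.
\end{proof}

\section{Demailly's strong continuity}

Let $H$ be the completion of $V$, and let $H_L$ be the closure of $V_L$ in $H$.

\begin{lemma}[cf. {\cite[Thm.~C]{H}}]\label{split}
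Let $p\in\cS$. Then $p'=\lim_Np\wedge Ng$ lies in $\cS$ and is the orthogonal projection of $p$ to $H_L$. The difference $p''=p-p'$ is the greatest factor of $p$ with Lelong number zero.
\end{lemma}

\begin{proof}
The limit exists in $\cS$ by Lemma~\ref{complete}. For all $N$,
$$0\le p''\wedge g\le(p-Ng)^+\wedge g\le p/N.$$
So $p''\wedge g=0$, and $p''\perp V_L$ by Lemma~\ref{basic}(2). Thus $p'$ is the projection of $p$.

The map $p\mapsto p''=\lim(p-Ng)^+$ is increasing. If $q\ge r$ in $\cS$, it follows that $\ip{p''}{q-r}=\ip p{q''-r''}\ge0$. By Corollary~\ref{dual}(1), $p''\in\cS$, and clearly $\nu(p'')=0$.

If $p=q+r$ in $\cS$ and $\nu(r)=0$, then $r\perp V_L$ by Lemma~\ref{basic}(1). So $p''=q''+r$, and $r$ is a factor of $p''$.
\end{proof}

We recall three facts from \cite{FJ05}, \cite[\S5]{BFJ}. Write $\nu_E$ for the generic Lelong number along a prime divisor $E$ over $0$.
\begin{itemize}
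\item If an $\mfm$-primary ideal $\mfa$ has Rees divisors $E_i$, there are integers $d_i>0$ such that, for every psh germ $v$,
\begin{equation}\label{rees}
e(v,\log|\mfa|)=\sum_id_i\,\nu_{E_i}(v),\qquad\sigma(v,\log|\mfa|)=\min_i\frac{\nu_{E_i}(v)}{\ord_{E_i}\mfa}.
\end{equation}
\item For Zariski's simple ideal $\mfa_E$ one has $e(v,\log|\mfa_E|)=\nu_E(v)$.
\item The Demailly approximants $u_m=\frac1m\log|\mathcal J(mu)|+O(1)$ satisfy $u\le u_m+O(1)$ and $\nu_E(u_m)\to\nu_E(u)$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{strong}]
Let $p=[u]$. For a Borel set $B\subset\cT$ and $q\in\cS$, put
$$\ell_B(q)=\lim_{N\to\infty}\int_B(q\wedge Ng)\,d\rho_p .$$
This is additive, homogeneous and increasing in $q$. Also $\ell_B+\ell_{\cT\setminus B}=\ip{p'}\cdot$ by Lemma~\ref{split}. Apply Proposition~\ref{rep} to $B=\cT_{\rm alg}$ and to its complement. This gives $p'=p_{\rm alg}+p_{\rm tr}$ with the required measures, and we take $p_0=p''$. By Lemma~\ref{split}, $p'$ has no nonzero factor of Lelong number zero, so neither do its factors.

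In any decomposition as in the theorem, Lemma~\ref{split} shows that the first two terms lie in $H_L$. They are then determined by their measures, which must be the two restrictions of $\rho_p$. This proves uniqueness.

Let $H_A\subset H_L$ be the closed span of the classes $[\log|\mfa|]$, and let $a$ be the projection of $p$ to $H_A$. The classes $a_m=[u_m]$ lie in $H_A\cap\cS_p$. By \eqref{rees} they converge weakly to $a$. Since $\|a_m\|^2\le\ip{a_m}p=\ip{a_m}a$, they converge in norm, and $a\in\cS$ by Lemma~\ref{complete}. Hence
\begin{equation}\label{limit}
\lim_{m\to\infty}L_2(u_m)=\|a\|^2,
\end{equation}
and strong continuity is equivalent to $p=a$.

If $p=a$, then $p\in H_L$, so $p_0=0$. Moreover $\rho_p$ is the weak limit of the measures $\rho_{a_m}$, which are supported in $\cT_{\rm alg}$ by \eqref{rees}. So $p_{\rm tr}=0$.

Conversely, suppose $p_{\rm tr}=p_0=0$. Pairing with the simple ideals shows that $\nu_E(a)=\nu_E(p)$ for all $E$. So the continuous functions $p\wedge Ng$ and $a\wedge Ng$ agree on $\cT_{\rm alg}$, which carries $\rho_p$. Therefore
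$$\|p\|^2=\lim_N\ip p{p\wedge Ng}=\lim_N\ip p{a\wedge Ng}\le\ip pa=\|a\|^2,$$
and $p=a$.
\end{proof}

\section{Flat weights outside the valuative tree}

We follow the idea of L.~Li and Xia \cite{LX} of perturbing a polynomial at successively smaller scales. The new point is that flatness survives in the limit.

\begin{proof}[Proof of Theorem~\ref{flat}]
\emph{Step 1: the approximants.} Fix $c\in\{0,1\}$ and put $\tau=1+c$. For $k\ge1$ write $q=2^k$, and define
$$f_0=y,\qquad f_k=f_{k-1}^2+\ep_kx^{cq+1},\qquad u_k=\max\big(q^{-1}\log|f_k|,\ \tau\log|x|\big).$$
The numbers $0<\ep_k\le2^{-q}$ will be chosen inductively. Since $f_k(0,y)=y^q$, the function $e^{u_k}$ is continuous and vanishes only at $0$, and $(dd^cu_k)^2=\tau\delta_0$.

By induction, the Newton polygon of $f_k+\lambda x^{\tau q}$ is, for every $\lambda\in\CC$, the segment from $(0,q)$ to $(cq+1,0)$. It has no interior lattice point, so this germ is irreducible. Each Rees divisor of the ideal $(f_k,x^{\tau q})$ contributes a branch to a general member of the pencil. So there is only one, and $u_k$ is flat by \eqref{rees}.

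As $\ep_{k+1}\to0$, $e^{u_{k+1}}$ tends uniformly to $e^{u_k}$ on $\overline D$. After fixing $u_k$, we shall choose a radius $r_k<\min(r_{k-1},1/k)$, where $r_0=1$. We then choose $\ep_{k+1}$ so that $|u_{k+1}-u_k|\le2^{-k}$ on $\{r_k\le|z|\le1\}$. The limit $u$ is a weight with $(dd^cu)^2=\tau\delta_0$, and
\begin{equation}\label{close}
|u-u_k|\le1\quad\text{on }\{r_k\le|z|<1\}.
\end{equation}

\smallskip
\emph{Step 2: the choice of $r_k$.} Let $\mathcal K_k$ be the set of negative psh functions on $\{|z|<1/k\}$ whose maximum on $\{|z|\le1/(2k)\}$ is at least $-k$. It is compact in $L^1_{\rm loc}$. Choose $t_k\ge k$ so that $\Omega_t=\{z\in D:u_k\le-t\}$ lies in $\{|z|\le1/(2k)\}$ for $t\ge t_k$. For such $t$ put
$$F_t(v)=\int_{\Omega_t}dd^cv\wedge dd^cu_k+\frac\tau t\max_{\Omega_t}v .$$
This is upper semicontinuous on $\mathcal K_k$. For the first term, replace $u_k$ by the continuous function $\max(u_k,-t-1)$; for the second, use Hartogs' lemma.

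For a maximal weight $\phi$ one has $t^{-1}\sup_{\{\phi\le-t\}}v\to-\sigma(v,\phi)$ as $t\to\infty$ \cite[\S3]{R06}. Since $u_k$ is flat, $F_t(v)\to0$ for each $v$. By compactness there is $T_k$ such that every $v\in\mathcal K_k$ satisfies $F_t(v)<1/k$ for some $t\in[t_k,T_k]$. We require that $u_k<-T_k-3k$ on $\{|z|\le r_k\}$. By \eqref{close} and the maximum principle, $u(z)\to-\infty$ as $z\to0$.

\smallskip
\emph{Step 3: $u$ is flat.} After subtracting a constant, any psh germ $v$ belongs to $\mathcal K_k$ for all large $k$. Choose $t\in[t_k,T_k]$ with $F_t(v)<1/k$. By \eqref{close}, the function $h=(1-1/k)u-t/k-3/2$ is less than $u_k$ near $\{u_k=-t\}$ and greater than $u_k$ near $\{u_k=-t-3k\}$. So $\max(h,u_k)$ on the shell between these levels glues with $h$ inside and with $u_k$ outside. By Stokes' theorem,
$$(1-1/k)\,e(v,u)\le\int_{\Omega_t}dd^cv\wedge dd^cu_k\le\frac1k-\frac\tau t\max_{\Omega_t}v .$$
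Since $\Omega_t\supset\{u\le-t-1\}$, letting $k\to\infty$ gives $e(v,u)\le\tau\sigma(v,u)$. The reverse inequality follows from Demailly's comparison theorem \cite[III.7]{D}.

\smallskip
\emph{Step 4: the case $c=0$.} Here $\nu(u_k)=2^{-k}$. Choose $z_k$ with $0<|z_k|<1/k$ and $u_k(z_k)/\log|z_k|\le2^{1-k}$, and require also $r_k\le|z_k|$. By \eqref{close}, $\nu(u)=0$. A bound $u\ge N\log|z|+O(1)$ would give $1=L_2(u)\le N\nu(u)$, so $u\notin W_L$.

\smallskip
\emph{Step 5: the case $c=1$.} On $\{|x|\le|y|\le1\}$, induction gives $|f_k|\ge2^{1-q}|y|^q$, because $\ep_k\le2^{-q}$. Hence $u\ge2\log|z|-\log2$.

On the curve $\{f_k=0\}$ near $0$, $|y|$ is comparable to $|x|^{1+1/q}$. Choose $z_k=(x_k,y_k)$ on this curve with
$$0<|x_k|<1/k,\qquad|x_k|^{1+2/q}\le|y_k|\le|x_k|/k,$$
and require also $r_k\le|z_k|$. Then $u(z_k)=2\log|x_k|+O(1)$. For every nonzero linear form $l$ we have $\log|l(z_k)|/\log|x_k|\to1$. Factoring the initial form of a nonzero holomorphic germ $f$ into linear forms, we get $\log|f(z_k)|/\log|x_k|\to\ord f$.

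Together with the lower bound on $u$, this gives $\sigma(\log|\mfa|,u)=\frac12\ord\mfa$ for every $\mfm$-primary ideal $\mfa$. By flatness,
$$e(\log|\mfa|,u)=\ord\mfa=e(\log|\mfa|,\log|z|).$$
Taking $\mfa=\mfa_E$ shows that $u$ is valuatively equivalent to $\log|z|$. Its character $e(\cdot,u)$ agrees with $\nu$ on ideals but has skewness $2$. By \eqref{limit}, the masses of its Demailly approximants tend to $1$. So strong continuity fails, and $u$ is not tame by \cite{BFJ}.
\end{proof}

\end{document}
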